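\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hmargin=1.1in, vmargin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newcommand{\define}[1]{{\bfseries\itshape #1}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\kk}{\Bbbk}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
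\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Connected and Disconnected Multigraded Hilbert Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that all multigraded Hilbert schemes of a polynomial ring
  graded by an abelian group are connected when the variables of nonzero
  degree have a common degree.  We also prove the converse for gradings
  in which each degree is nonzero and shared by at least six variables;
  two suffice when the group is finite.  This settles a question of
  Maclagan and Smith for all such gradings.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Connectedness is one of the few properties common to all Hilbert schemes
of projective space.  It does not pass to the multigraded Hilbert
schemes of \cite{HS}, where the theorems and the counterexamples have
concerned particular gradings.  This paper determines which gradings
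have a connectedness theorem, for an arbitrary grading group, once the
degrees of the variables are nonzero and repeated a few times.

Let $S = \kk[x_1,\dotsc,x_N]$ be graded by assigning to each variable a
degree in an abelian group $A$.  For $h \colon A \to \NN$, the
quasiprojective scheme $\Hilb_S^h$ of \cite[Theorem~1.1]{HS}
parametrizes the homogeneous ideals $I$ with $\dim_\kk (S/I)_a = h(a)$
for all $a \in A$.  We call $h$ a Hilbert function when this scheme is
nonempty.  When $A$ is finite, these schemes are obtained from the
Hilbert schemes of points in $\AA^N$ by taking the fixed locus of the
dual group and prescribing the character.  Maclagan and Smith
\cite[Theorem~1.1]{MS} prove that $\Hilb_S^h$ is smooth and irreducible
for $N = 2$, and they ask in \cite[\S1]{MS} for a characterization of a
larger class of connected multigraded Hilbert schemes.  Our answer is
the following.

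\begin{theorem}
  \label{t:main}
  Let $S$ be a polynomial ring graded by an abelian group $A$.
  \begin{enumerate}
  \item[\textup{(a)}] If all variables of nonzero degree have the same
    degree, then $\Hilb_S^h$ is connected for every Hilbert function
    $h$.
  \item[\textup{(b)}] Assume that the degree of each variable is nonzero
    and is shared by at least six variables, or by at least two if $A$
    is finite.  If the degrees are not all equal, then $\Hilb_S^h$ is
    disconnected for some $h$ with finite support.
  \end{enumerate}
\end{theorem}

\noindent
In terms of the set of permitted degrees, the classification has no
side conditions.

\begin{corollary}
  \label{c:main}
  Let $\Delta$ be a subset of an abelian group $A$.  The nonempty
  multigraded Hilbert schemes of all polynomial rings whose variables
  have degrees in $\Delta$ are connected if and only if $\Delta$ has at
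  most one nonzero element.  In particular, connectedness holds for all
  $A$-gradings if and only if $|A| \leq 2$.
\end{corollary}

Part~(a) puts the standard grading \cite{Hartshorne, Pardue, PS} and the
trivial grading \cite{Fogarty} into a single family.  Its new cases
include the equivariant Hilbert schemes of points for a cyclic group of
scalars, and for every linear involution in characteristic other than
two, in every dimension.  The proof also classifies the Hilbert
functions for the scalar actions; see Corollary~\ref{c:macaulay}.

The failure in part~(b) is severe.  For finite $A$, Theorem~\ref{t:many}
produces Hilbert schemes of colength $n$ with at least
$\exp(\gamma n^{1/N})$ isolated reduced points, for a constant
$\gamma > 0$ and infinitely many $n$.  This already happens for
$A = \ZZ/3\ZZ$ and $N = 4$.  The closest earlier results are the
disconnected toric Hilbert schemes of \cite{Santos} and the disconnected
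Hilbert schemes of $\PP^2 \times \PP^1$ in \cite{CidRuiz}.  Both concern
specific positive gradings, the second in five variables.

Some hypotheses are needed in part~(b).  The theorem of Maclagan and
Smith shows that the repetition of degrees cannot be omitted, so the
number two is optimal for finite groups.  Proposition~\ref{p:three}
shows that variables of degree zero cannot be allowed: a single one
makes every $(\ZZ/3\ZZ)$-graded Hilbert scheme connected.  We do not
claim that the number six is optimal, and we do not classify the
gradings that lie outside both parts of Theorem~\ref{t:main}.

Part~(a) takes Pardue's connectedness theorem for graded modules
\cite{Pardue} as an input.  It also adapts the edge ideals of
\cite[\S3]{MS} and Fogarty's use of unipotent groups
\cite[\S2]{Fogarty}.  The proof of Theorem~\ref{t:main} has four steps.
\begin{itemize}
\item[\textbf{(i)}] For a cyclic grading, we deform any submodule of a
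  free module until its standard Hilbert function is determined by $h$.
\item[\textbf{(ii)}] We recover the variables of degree zero by taking
  the fixed points of a unipotent group.
\item[\textbf{(iii)}] When the distinct degrees are affinely dependent,
  we construct exponentially many isolated points with only polynomially
  many Hilbert functions.
\item[\textbf{(iv)}] When they are affinely independent, we exhibit two
  orbits that are open and closed in the same Hilbert scheme.
\end{itemize}

The first step occupies \S\ref{s:cyclic}, and \S\ref{s:zero} completes
part~(a).  The remaining steps are tangent space calculations at
monomial ideals.  In \S\ref{s:isolated}, a second variable of the same
degree supplies a linear syzygy, and these syzygies force every tangent
vector to vanish.  In \S\ref{s:orbits}, the same mechanism applied to
truncated Ferrers ideals leaves only the directions given by linear
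changes of coordinates.  That section ends with the proofs of
Theorem~\ref{t:main} and Corollary~\ref{c:main}.

Several boundary cases remain open.  Is $\Hilb_S^h$ always connected
when all variables but one have the same degree?  Which finite groups
behave like $\ZZ/3\ZZ$ in the presence of a variable of degree zero?
What is the least number that can replace six?

\subsection*{Conventions}
The field $\kk$ is algebraically closed of any characteristic, so the
results describe every geometric fibre of the Hilbert scheme over $\ZZ$.
We set $|h| := \sum_{a \in A} h(a)$.  The words \emph{degree} and
\emph{homogeneous} refer to the $A$-grading.  The words \emph{total
degree} and \emph{graded} refer to the standard $\ZZ$-grading, and $|u|$
is the total degree of a monomial $u$.  A monomial is \emph{standard}
for a monomial submodule if it does not belong to that submodule.

\section{Cyclic Gradings}
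\label{s:cyclic}

This section proves connectedness when all variables have the same
degree of finite order.  The next section needs the result for modules,
so we work in that generality.  Let $R := \kk[x_1,\dotsc,x_n]$ be
$A$-graded, let $\mm := \langle x_1,\dotsc,x_n \rangle$, and let $F$ be
a free $R$-module whose basis $\ee_1,\dotsc,\ee_r$ has degree and total
degree zero.  Write $F_j$ for the part of $F$ of total degree $j$.  For
a graded submodule $U \subseteq F$, set $H_U(j) := \dim_\kk F_j/U_j$.
We use the following result; see \cite[Theorem~34]{Pardue} and its
proof.

\begin{theorem}[Pardue]
  \label{t:pardue}
  Two graded submodules $U, U' \subseteq F$ with $H_U = H_{U'}$ are
  joined by a chain of families over $\AA^1$ of graded submodules of $F$
  with this Hilbert function.
\end{theorem}

Suppose that $\ell := |h|$ is finite.  Let $Q^h$ parametrize the
homogeneous submodules $W \subseteq F$ for which $F/W$ has Hilbert
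function $h$ and is supported at the origin.  Such a submodule contains
$\mm^\ell F$, so $Q^h$ is a closed subscheme of a Grassmannian of
$F/\mm^\ell F$.  By the Borel fixed point theorem, each connected
component of $Q^h$ contains a monomial submodule.

The \define{weight} of a graded point $U$ of $Q^h$ is $\wt(U) := \sum_j
j H_U(j)$.  We call $U$ \define{minimal} if no graded point in its
connected component has smaller weight.  For any submodule $W$, let
$W^-$ and $W^+$ be spanned by the forms of lowest and of highest total
degree of the elements of $W$.

\begin{lemma}
  \label{l:weight}
  If $W \in Q^h$, then $W^-$ and $W^+$ lie in the same connected
  component of $Q^h$ as $W$.  If $W$ is not graded, then $\wt(W^+) <
  \wt(W^-)$.
\end{lemma}

\begin{proof}
  The submodules $W^-$ and $W^+$ are the two limits of $W$ under the
  action of $\kk^*$ that scales all the variables.  This proves the
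  first assertion.  Let $\pi_d$ be the projection of $F$ onto $F_{\leq
  d}$.  For every $d \in \NN$, we have
  \[
  \dim W^+_{\leq d} = \dim (W \cap F_{\leq d}) \leq \dim \pi_d(W) = \dim
  W^-_{\leq d} \, .
  \]
  If equality holds for all $d$, then $\pi_d(W) \subseteq W$ for all $d$
  and $W$ is graded.  The second assertion now follows from the formula
  $\wt(U) = \sum_{d \geq 0} (\ell - \dim F_{\leq d} + \dim U_{\leq d})$.
\end{proof}

The next lemma supplies the submodules to which we apply
Lemma~\ref{l:weight}.  The \define{order} of a nonzero graded submodule
is the least total degree of its nonzero forms.

\begin{lemma}
  \label{l:perturb}
  Let $m, n \geq 1$, and let $U \subseteq F$ be a graded submodule of
  finite colength and order $e$.  If $H_U(e+m) \neq 0$, then there is a
  submodule $W \subseteq F$ with the following properties: it is
  homogeneous for the total degree modulo $m$, it is not graded, $F/W$
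  is supported at the origin, and $H_{W^-} = H_U$.
\end{lemma}

\begin{proof}
  We first treat the case $F = R$ by induction on $n$.  The hypothesis
  cannot hold for $n = 1$, so let $n \geq 2$.  The claim depends only on
  $H_U$.  By Macaulay's theorem \cite{Macaulay}, we may therefore assume
  that $U$ is a lex-segment ideal for $x_1 > \dotsb > x_n$.  Set $x :=
  x_1$, $z := x_n$, $R' := \kk[x_2,\dotsc,x_n]$ and $\nn := \langle
  x_2,\dotsc,x_n \rangle \subseteq R'$.  Then $U = \bigoplus_{a \geq 0}
  x^a L_a$, where each $L_a$ is a lex-segment ideal in $R'$.  Let $o_a$
  be the order of $L_a$.  The lex-segment property gives
  \begin{equation}
    \label{eq:layers}
    L_a \subseteq \nn^{o_a} \subseteq L_{a+1} \qquad \text{for all $a
      \geq 0$.}
  \end{equation}
  Let $s$ be the largest integer with $H_U(s) \neq 0$, so that $z^s
  \notin L_0$ and $\nn^{s+1} \subseteq L_0$.  Since $e = \min_a (a +
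  o_a)$ and $e + m \leq s$, there is a least index $c$ such that $c +
  o_c + m \leq s$.

  Suppose that $c = 0$.  Then $z^{o_0+m} \notin L_0$, so the induction
  hypothesis applies to $L_0$ and gives an ideal $W_0 \subseteq R'$.  As
  $W_0^-$ has order $o_0$, we have $W_0 \subseteq \nn^{o_0} \subseteq
  L_1$.  Hence $W := W_0 \oplus \bigoplus_{a \geq 1} x^a L_a$ is an
  ideal, and it has the required properties.

  Suppose that $c > 0$.  Set $K_0 := L_0$ and, for $a \geq 1$, obtain
  $K_a$ from $L_a$ by interchanging $x_2$ and $x_n$.  The ideals $K_a$
  form an increasing chain by \eqref{eq:layers}, and $z^{o_c} \in K_c$.
  The polynomials
  \[
  p_a :=
  \begin{cases}
    x^a & \text{if $a < c$,} \\
    x^{a-c}(x^c + z^{c+m}) & \text{if $a \geq c$}
  \end{cases}
  \]
  form a basis of $R$ over $R'$ and are homogeneous modulo $m$.  Set $W
  := \bigoplus_a p_a K_a$.  We have $x p_a = p_{a+1}$ for $a \neq c-1$,
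  while $x p_{c-1} = p_c - z^{c+m} p_0$.  The choice of $c$ implies that
  $z^{c+m} K_{c-1} \subseteq \nn^{s+1} \subseteq K_0$.  Thus $W$ is an
  ideal.  It contains $\nn^{s+1}$ and $p_a$ for $a > s$, so $R/W$ is
  supported at the origin.

  The ideal $W^-$ contains $\bigoplus_a x^a K_a$, and both have colength
  $\sum_a \dim R'/K_a$.  They are therefore equal, and $H_{W^-} = H_U$.
  Finally, $W$ contains $p_c z^{o_c} = x^c z^{o_c} + z^{c+o_c+m}$.  The
  last term does not lie in $W \cap R' = L_0$, because $c + o_c + m \leq
  s$.  Hence $W$ is not graded.

  Now let $F$ have any rank.  After passing to an initial submodule and
  applying Macaulay's theorem to each summand, we may assume that $U =
  \bigoplus_i J_i \ee_i$ for lex-segment ideals $J_i$.  There are
  indices $i$ and $j$ with $x_1^e \in J_i$ and $x_n^{e+m} \notin J_j$.
  If $i = j$, then we apply the rank-one case to this summand.
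  Otherwise, obtain $U'$ from $U$ by interchanging $x_1$ and $x_n$ in
  $J_i$, and let $W$ be the image of $U'$ under the automorphism $\ee_i
  \mapsto \ee_i + x_n^m \ee_j$.  Then $W^- = U'$.  The submodule $W$
  contains $x_n^e \ee_i + x_n^{e+m} \ee_j$ but not $x_n^{e+m} \ee_j$, so
  it is not graded.
\end{proof}

\begin{example}
  For $m = 2$ and $U = \langle x, z^4 \rangle \subset \kk[x,z]$, the
  construction gives $W = \langle x + z^3, z^4 \rangle$.  Here $W^- = U$
  has weight $6$ and $W^+ = \langle x^2, xz, z^3 \rangle$ has weight
  $4$. \hfill $\diamond$
\end{example}

For the rest of this section, assume that $n \geq 1$, that $A =
\ZZ/m\ZZ$, and that every variable has degree $1$.  The \define{greedy
lift} of $h$ is the function $\widehat{h} \colon \NN \to \NN$ that fills
the total degrees in each residue class from the bottom:
\[
\widehat{h}(j) := \min \Bigl\{ \dim F_j ,\; \max \Bigl\{ 0,\; h(j \bmod
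m) - \sum_{i \geq 1} \dim F_{j - im} \Bigr\} \Bigr\} \, .
\]

\begin{theorem}
  \label{t:cyclic}
  Every minimal point $U$ of $Q^h$ satisfies $H_U = \widehat{h}$.
  Consequently, $Q^h$ is connected whenever it is nonempty.
\end{theorem}

\begin{proof}
  Let $U$ be minimal of order $e$.  If $H_U(e+m) \neq 0$, then
  Lemma~\ref{l:perturb} gives a point $W$ of $Q^h$ that is not graded
  and satisfies $H_{W^-} = H_U$.  By Theorem~\ref{t:pardue}, the point
  $W^-$ lies in the connected component of $U$.  By
  Lemma~\ref{l:weight}, so does $W^+$, and $\wt(W^+) < \wt(U)$.  This
  contradicts minimality.

  Thus $H_U(j) = \dim F_j$ for $j < e$ and, since $F$ is generated in
  total degree zero, $H_U(j) = 0$ for $j \geq e+m$.  Each residue class
  has exactly one representative in the remaining range $e \leq j <
  e+m$, so $H_U = \widehat{h}$.  Every connected component contains a
  minimal point, and Theorem~\ref{t:pardue} joins any two of these.
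\end{proof}

Taking $F = R$ reduces the classification of cyclically graded Hilbert
functions to Macaulay's.

\begin{corollary}
  \label{c:macaulay}
  A function $h \colon \ZZ/m\ZZ \to \NN$ is the Hilbert function of a
  homogeneous ideal in $R$ if and only if $\widehat{h}$ is the Hilbert
  function of a graded ideal in $R$.
\end{corollary}

\begin{proof}
  If $h$ is a Hilbert function, then a monomial initial ideal gives a
  point of $Q^h$, and Theorem~\ref{t:cyclic} applies.  Conversely,
  summing $\widehat{h}$ over residue classes returns $h$.
\end{proof}

\section{Variables of Degree Zero}
\label{s:zero}

We now prove part~(a) of Theorem~\ref{t:main}.  Write $S =
R[t_1,\dotsc,t_q]$, where $t_1,\dotsc,t_q$ are the variables of degree
zero.  Let $h$ be a Hilbert function for $S$.  If $h(0) = 0$, then
$\Hilb_S^h$ is a point, so assume that $c := h(0) \geq 1$.  Set
\[
B := \kk[t_1,\dotsc,t_q]/\langle t_1,\dotsc,t_q \rangle^c \qquad
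\text{and} \qquad F := R \otimes_\kk B \, .
\]
We regard $F$ as a free $R$-module generated in degree and total degree
zero.

When $|h| < \infty$, the projective scheme $Q^h$ was defined in
\S\ref{s:cyclic}.  When all variables of $R$ have the same degree of
infinite order, we allow any $h$ and let $Q^h$ parametrize the graded
submodules $U \subseteq F$ with Hilbert function $h$.  This scheme is
also projective.  Indeed, $U \mapsto U + \langle \ee_1,\dotsc,\ee_r
\rangle^2$ identifies it with a multigraded Hilbert scheme for the
positive bigrading of $R[\ee_1,\dotsc,\ee_r]$, and
\cite[Corollary~1.2]{HS} applies.

\begin{lemma}
  \label{l:unipotent}
  In either situation, if $Q^h$ is connected, then so is $\Hilb_S^h$.
\end{lemma}

\begin{proof}
  The connected unipotent group $G := 1 + \langle t_1,\dotsc,t_q \rangle
  \subseteq B^*$ acts on $F$ by $R$-linear automorphisms of degree zero,
  so it acts on $Q^h$.  The fixed locus of a connected unipotent group
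  on a connected projective scheme is connected; see
  \cite[\S2]{Fogarty} or \cite{Horrocks}.  Since $G$ spans $B$, the
  fixed points are the ideals of the ring $F$ that lie in $Q^h$.  Taking
  preimages in $S$ maps the reduced fixed locus to $\Hilb_S^h$, and the
  image is connected.

  Let $M \subset S$ be a monomial ideal with Hilbert function $h$.  A
  standard monomial of total degree $d$ has at least $d+1$ standard
  divisors.  Hence $M$ contains $\langle t_1,\dotsc,t_q \rangle^c$, and
  it contains $\mm^{|h|}$ when $|h| < \infty$.  The image therefore
  contains every monomial ideal in $\Hilb_S^h$.  A Gr\"obner
  degeneration \cite[Theorem~15.17]{Eisenbud} joins each point of
  $\Hilb_S^h$ to a monomial ideal, which finishes the proof.
\end{proof}

\begin{theorem}
  \label{t:connected}
  If all variables of $R$ have the same degree, then $\Hilb_S^h$ is
  connected.
\end{theorem}

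\begin{proof}
  We may assume that the degrees of the variables generate $A$.  If $R =
  \kk$, then $Q^h$ is a Grassmannian.  Otherwise, $Q^h$ is connected by
  Theorem~\ref{t:pardue} when $A$ is infinite and by
  Theorem~\ref{t:cyclic} when $A$ is finite.  Now apply
  Lemma~\ref{l:unipotent}.
\end{proof}

The same tools explain why variables of degree zero are excluded from
Theorem~\ref{t:main}(b).

\begin{proposition}
  \label{p:three}
  If $A = \ZZ/3\ZZ$ and some variable of $S$ has degree zero, then
  $\Hilb_S^h$ is connected for every Hilbert function $h$.
\end{proposition}

\begin{proof}
  Write $R = \kk[X,Y]$, where $X$ and $Y$ are the sets of variables of
  degree $1$ and $2$.  Since $q \geq 1$, the rank of $F$ is at least
  $c$.  Each connected component of $Q^h$ contains a minimal point $U$,
  which we may take to be monomial.  By Lemma~\ref{l:weight}, every $W
  \in Q^h$ with $W^- = U$ is graded.

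  Suppose that $u\ee_k$ is a standard monomial of degree zero with $u
  \neq 1$.  Then fewer than $c$ basis vectors are standard, so some
  $\ee_l$ lies in $U$.  The image $W$ of $U$ under $\ee_l \mapsto \ee_l
  + u \ee_k$ is not graded and has $W^- = U$, a contradiction.  Hence
  exactly $c$ basis vectors are standard, and $F/U$ is annihilated by
  $\langle X \rangle \langle Y \rangle + \langle X \rangle^3 + \langle Y
  \rangle^3$.

  Suppose next that $\ee_k$ and $yy'\ee_l$ are standard and $x \ee_k \in
  U$, where $x \in X$ and $y,y' \in Y$.  Then $x\ee_k + yy'\ee_l$ and
  the monomials of $U$ other than $x\ee_k$ span a submodule $W$ that
  gives the same contradiction.  Thus the number of standard monomials
  of the form $x\ee_k$ is $\min\{h(1), c|X|\}$, and the other standard
  monomials of degree $1$ have the form $yy'\ee_l$.  The symmetric
  statement holds in degree $2$.

  Acting by the connected group $\GL_r$, we may assume that
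  $\ee_1,\dotsc,\ee_c$ are standard.  Then $F/U$ is the fibre product
  over $\kk^c$ of a graded quotient of $\kk[X]^c$ and a graded quotient
  of $\kk[Y]^c$, and $h$ determines the Hilbert functions of both.
  Every pair of quotients with these Hilbert functions gives a point of
  $Q^h$, and the pairs form a connected family by
  Theorem~\ref{t:pardue}.  So $Q^h$ is connected and
  Lemma~\ref{l:unipotent} applies.
\end{proof}

\section{Isolated Points}
\label{s:isolated}

In this section, we construct large supplies of isolated points.  The
tangent space to $\Hilb_S^h$ at $I$ is $\Hom_S(I,S/I)_0$ by
\cite[Proposition~1.6]{HS}.  When $I$ is a monomial ideal, it is a
direct sum of $\ZZ^N$-graded pieces.  A map $\varphi$ in the piece
indexed by $\alpha \in \ZZ^N$, which we say has \define{shift} $\alpha$,
sends each monomial $u \in I$ to a scalar multiple of $u\,x^\alpha$.
The scalar is zero unless $u\,x^\alpha$ is a standard monomial with the
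same degree as $u$.

Let $g_1,\dotsc,g_t$ be the distinct degrees of the variables, and
assume that they are nonzero and generate $A$.  A finitely generated
abelian group is residually finite, so we may fix a finite quotient $\pi
\colon A \to \overline{A}$ for which $\pi(g_1), \dotsc, \pi(g_t)$ are
distinct and nonzero.  The \define{type} of a monomial is the vector $p
\in \NN^t$ in which $p_i$ counts its factors of degree $g_i$.  A type
$p$, or a monomial of that type, is \define{balanced} if $\sum_i p_i
\pi(g_i) = 0$.

Fix $k \in \NN$ and a set $P$ of balanced types with $\sum_i p_i = k$.
Let $\mathcal{G}_P$ consist of all monomials with type in $P$ together
with all balanced monomials of total degree greater than $k$, and set
$I_P := \langle \mathcal{G}_P \rangle$.  This ideal contains a power of
every variable, so it has finite colength.

\begin{lemma}
  \label{l:rigid}
  If each $g_i$ is the degree of at least two variables, then
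  $\Hom_S(I_P,S/I_P)_0 = 0$.  Hence $I_P$ is an isolated reduced point
  of its Hilbert scheme.
\end{lemma}

\begin{proof}
  We first show that $xw$ is standard whenever $w$ is a balanced
  standard monomial and $x$ is a variable.  Suppose that $xw = uv$ with
  $u \in \mathcal{G}_P$.  Since $\pi(\deg v) = \pi(\deg x) \neq 0$, we
  have $v \neq 1$.  The inequalities $|w| \leq k \leq |u|$ then force
  $|u| = k$ and $|v| = 1$.  So $v$ is a variable, and it has the same
  degree as $x$ because the $\pi(g_i)$ are distinct.  It follows that
  $w$ has the same type as $u$, which puts $w$ in $I_P$.  This is a
  contradiction.

  Now let $\varphi \neq 0$ be a tangent vector with shift $\alpha$.
  Some coordinate of $\alpha$ is negative; let $x$ be the corresponding
  variable.  Among the $u \in \mathcal{G}_P$ with $\varphi(u) \neq 0$,
  choose one in which the exponent of $x$ is least.  This exponent is
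  positive.  Let $x'$ be another variable with the same degree as $x$.
  The monomial $u' := ux'/x$ lies in $\mathcal{G}_P$, and
  \[
  x \, \varphi(u') = x' \varphi(u) \, .
  \]
  The right side is nonzero by the first paragraph.  Thus $\varphi(u')
  \neq 0$, contrary to the choice of $u$.
\end{proof}

We say that $g_1,\dotsc,g_t$ are \define{affinely dependent} if there is
a nonzero $v \in \ZZ^t$ with $\sum_i v_i = 0$ and $\sum_i v_i g_i = 0$.
This always holds when $A$ is finite and $t \geq 2$, as $v = (|A|, -|A|,
0, \dotsc, 0)$ shows.

\begin{theorem}
  \label{t:many}
  Suppose that the nonzero degrees $g_1,\dotsc,g_t$ are affinely
  dependent and that each is the degree of at least two variables.
  There is a constant $\gamma > 0$ such that, for infinitely many $h$
  with $|h| < \infty$, the scheme $\Hilb_S^h$ has at least $\exp(\gamma
  |h|^{1/N})$ isolated reduced points.
\end{theorem}

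\begin{proof}
  Let $v$ be an affine dependence, and fix a multiple $\rho$ of
  $|\overline{A}|$ with $\rho \geq \max_i |v_i|$.  For $s \geq 1$, set
  $k := t \rho s$ and consider the $s$ types
  \[
  (\rho s, \dotsc, \rho s) + jv \in \NN^t \qquad \text{for $1 \leq j
    \leq s$.}
  \]
  They are balanced, they have total degree $k$, and they have a common
  degree $d \in A$.  The subsets $P$ of this set of types give $2^s$
  distinct ideals $I_P$, each an isolated reduced point by
  Lemma~\ref{l:rigid}.

  It remains to count their Hilbert functions.  Each $I_P$ contains
  $I_\varnothing$, which contains the $(k+\rho)$-th power of every
  variable and so has colength at most $\ell := (k+\rho)^N$.  A monomial
  in $I_P \setminus I_\varnothing$ has the form $uw$, where the type of
  $u$ is in $P$.  Every exponent of $w$ is less than $\rho$, because
  $ux^\rho \in \mathcal{G}_\varnothing$ for each variable $x$.  Hence
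  the Hilbert functions of $I_P$ and $I_\varnothing$ agree outside a set
  of at most $\rho^N$ degrees $d + \deg w$, and this set does not depend
  on $P$.  At most $(\ell+1)^{\rho^N}$ Hilbert functions therefore
  occur.  This bound is polynomial in $s$.  For all large $s$, some $h$
  with $|h| \leq \rho^N (ts+1)^N$ is thus shared by at least $2^{s/2}$
  of the ideals $I_P$.
\end{proof}

\begin{example}
  Let $A = \overline{A} = \ZZ/3\ZZ$, give the variables of
  $\kk[x_1,x_2,y_1,y_2]$ the degrees $1,1,2,2$, and take $k = 20$.  The
  balanced types of total degree $20$ are $p(a) := (3a+1, 19-3a)$ for $0
  \leq a \leq 6$.  The monomials in $I_P \setminus I_\varnothing$ are
  those of type $p$, $p + (1,0)$ or $p + (0,1)$ with $p \in P$.  For $p
  = p(a)$, the number of monomials of each of these types is a quadratic
  polynomial in $a$.  The sets $\{0,4,5\}$ and $\{1,2,6\}$ have the same
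  size, sum and sum of squares.  They therefore give two isolated points
  on one Hilbert scheme. \hfill $\diamond$
\end{example}

\section{Open and Closed Orbits}
\label{s:orbits}

This last section treats affinely independent degrees and proves
Theorem~\ref{t:main}.  Let $X = \{x_1,\dotsc,x_a\}$ and $Y =
\{y_1,\dotsc,y_b\}$ be the variables of $S$ of degrees $g$ and $g'$, and
let $Z$ be the set of remaining variables.  The \define{bidegree} of a
monomial in $\kk[X,Y]$ records its total degrees in $X$ and in $Y$.  Set
$\Lambda := \{0,1,2\}^2 \setminus \{(2,2)\}$.  Until the proof of
Theorem~\ref{t:main}, we assume that
\begin{equation}
  \label{eq:hyp}
  g \neq 0, \quad g' \neq 0, \quad 2g \neq 2g', \quad \deg z \neq ig +
  jg' \ \text{ for all $z \in Z$ and $(i,j) \in \Lambda$.}
\end{equation}

Let $D \subseteq \{1,\dotsc,a-2\} \times \{1,\dotsc,b-2\}$ be a Young
diagram.  Write $r_1 \geq \dotsb \geq r_a$ and $c_1 \geq \dotsb \geq
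c_b$ for its row and column lengths, including the zeros.  A corner of
$D$ is a box $(i,j)$ with $r_i = j$ and $c_j = i$.  We call $D$
\define{spaced} if it has at least two boxes and has no corner $(i,j)$
for which both $j-1$ is a row length and $i-1$ is a column length.
Truncating the Ferrers ideal \cite{CN} of $D$, we set
\[
I_D := \langle x_i y_j : (i,j) \in D \rangle + \langle X \rangle^3 +
\langle X \rangle^2 \langle Y \rangle^2 + \langle Y \rangle^3 + \langle
Z \rangle \, .
\]
The standard monomials are the monomials in $\kk[X,Y]$ that have
bidegree in $\Lambda$ and are divisible by none of the quadratic
generators.

\begin{lemma}
  \label{l:ferrers}
  If $D$ is spaced, then $\dim_\kk \Hom_S(I_D,S/I_D)_0$ is at most
  \[
  \delta(D) := \#\{ (i,k) : r_i > r_k \} + \#\{ (j,l) : c_j > c_l \} \,
  .
  \]
\end{lemma}

\begin{proof}
  Let $\varphi \neq 0$ be a tangent vector with shift $\alpha$.  By
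  \eqref{eq:hyp}, it vanishes on $Z$.

  We claim that $\varphi$ vanishes on every monomial $u$ of bidegree
  $(3,0)$, $(0,3)$ or $(2,2)$.  Suppose that $\varphi(u)$ is a nonzero
  multiple of a standard monomial $w$ of bidegree $(i,j)$.  Assume first
  that $(i+1,j) \in \Lambda$ and that $i$ is less than the total degree
  of $u$ in $X$.  The variable $x_a$ divides no quadratic generator, so
  $x_a w$ is standard.  For any $x \in X$ dividing $u$, we get
  \[
  x \, \varphi(u x_a/x) = x_a \varphi(u) \neq 0 \, .
  \]
  Repeating this replaces every factor of $u$ from $X$ by $x_a$.  Hence
  $\alpha$ is nonnegative at all variables in $X \setminus \{x_a\}$.
  The same argument with $x_{a-1}$ shows that $\alpha$ is nonnegative at
  $x_a$.  This is impossible, because $w$ has smaller total degree in
  $X$ than $u$.  The symmetric argument applies to $Y$.

  For $u$ of bidegree $(3,0)$, the only cases not yet excluded are
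  $(i,j) = (2,0)$, $(2,1)$ and $(1,2)$.  Since $\deg u = \deg w$, they
  force $g = 0$, $g = g'$ and $2g = 2g'$ respectively.  The bidegree
  $(0,3)$ is symmetric.  For $u$ of bidegree $(2,2)$, the remaining
  cases are $(2,1)$ and $(1,2)$, which force $g' = 0$ and $g = 0$.  All
  of these contradict \eqref{eq:hyp}, so the claim holds.

  Thus $\varphi(x_iy_j)$ is a nonzero multiple of a standard monomial
  $w$ for some $(i,j) \in D$.  As $g$, $g'$ and $g - g'$ are nonzero,
  $w$ has bidegree $(0,0)$ or $(1,1)$.

  Suppose that $w$ is relatively prime to $x_iy_j$.  Then $\alpha$ is
  negative at both $x_i$ and $y_j$, so $\varphi$ vanishes on the other
  quadratic generators.  The linear syzygies now give $x_{i'} w \in I_D$
  for every other box $(i',j)$ in column $j$, and $y_{j'} w \in I_D$ for
  every other box $(i,j')$ in row $i$.  At least one such box exists, so
  $w \neq 1$.  Hence $w = x_ky_l$ with $k \neq i$, $l \neq j$ and $(k,l)
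  \notin D$.  The conditions become
  \[
  (i',l) \in D \ \text{ for $i' \leq c_j$, $i' \neq i$,} \qquad
  (k,j') \in D \ \text{ for $j' \leq r_i$, $j' \neq j$.}
  \]
  The first condition implies $k > c_j$, that is, $r_k < j$.  The second
  then gives $r_i = j$ and $r_k = j-1$.  By symmetry, $c_j = i$ and $c_l
  = i-1$.  This is impossible in a spaced diagram.

  Up to interchanging $X$ and $Y$, we therefore have $w = x_ky_j$ with
  $r_k < j \leq r_i$.  A map with this shift vanishes on all quadratic
  generators except the $x_iy_{j'}$ with $r_k < j' \leq r_i$.  Since
  $x_ky_jy_{j'}$ is standard, the relation $y_j \varphi(x_iy_{j'}) =
  y_{j'} \varphi(x_iy_j)$ determines all these values from
  $\varphi(x_iy_j)$.  So at most $\delta(D)$ shifts occur, and each
  contributes at most one dimension.
\end{proof}

\begin{proposition}
  \label{p:orbits}
  If $D$ is spaced, then the orbit of $I_D$ under $G := \GL_a \times
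  \GL_b$ is a connected component of its Hilbert scheme.  Distinct
  spaced diagrams give distinct orbits.  Moreover, the Hilbert function
  of $I_D$ depends only on $|D|$, $\sum_i r_i^2$ and $\sum_j c_j^2$.
\end{proposition}

\begin{proof}
  Since $D$ is a Young diagram, $I_D$ is fixed by the Borel subgroup
  that preserves the flags spanned by initial segments of $X$ and of
  $Y$.  Its reduced stabilizer is therefore parabolic.  So the orbit is
  complete, and $I_D$ is its only Borel-fixed point.  In particular, the
  orbit is closed and it determines $D$.

  The root subgroup $x_i \mapsto x_i + \lambda x_k$ moves $I_D$ whenever
  $r_i > r_k$, and likewise for $Y$.  Hence the orbit has dimension at
  least $\delta(D)$.  By Lemma~\ref{l:ferrers}, the Hilbert scheme is
  smooth of dimension $\delta(D)$ along the orbit, so the orbit is also
  open.

  The numbers of standard monomials of bidegrees $(1,1)$, $(2,1)$ and
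  $(1,2)$ are
  \[
  ab - |D|, \qquad \sum_{j=1}^{b} \binom{a - c_j + 1}{2}, \qquad
  \sum_{i=1}^{a} \binom{b - r_i + 1}{2} \, ,
  \]
  and the numbers in all other bidegrees are independent of $D$.  This
  gives the last assertion.
\end{proof}

\begin{example}
  \label{e:pair}
  Let $a, b \geq 6$.  The diagram with rows $(3,3)$ has columns
  $(2,2,2)$.  It is spaced because its only corner is $(2,3)$ and no row
  has length $2$.  The diagram with rows $(4,1,1)$ has columns
  $(3,1,1,1)$.  It is spaced because its corners are $(1,4)$ and
  $(3,1)$, no row has length $3$, and no column has length $2$.  Both
  diagrams have $|D| = 6$, $\sum_i r_i^2 = 18$ and $\sum_j c_j^2 = 12$.
  By Proposition~\ref{p:orbits}, they give two connected components of
  one Hilbert scheme. \hfill $\diamond$
\end{example}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Part~(a) is Theorem~\ref{t:connected}.  For part~(b), let
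  $g_1,\dotsc,g_t$ be the distinct degrees of the variables, so $t \geq
  2$.  We may assume that they generate $A$.  If they are affinely
  dependent, as they are when $A$ is finite, then Theorem~\ref{t:many}
  applies.

  Suppose that they are affinely independent, so each degree is shared
  by at least six variables.  The sum of coordinates is injective on the
  lattice $L := \{ v \in \ZZ^t : \sum_i v_i g_i = 0 \}$.  Hence $L$ has
  rank at most one, and $2g_i \neq 2g_j$ for $i \neq j$.

  We claim that at most one $g_k$ is a nonnegative integer combination
  of the other degrees.  Such an expression gives a vector in $L$ whose
  only positive entry is a $1$ in position $k$.  Two such vectors, for
  indices $k \neq l$, are primitive and distinct, so they are negatives
  of one another.  The first then has only the nonzero entries $1$ and
  $-1$, in positions $k$ and $l$.  This gives $g_k = g_l$, a
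  contradiction.

  Let $g$ be the degree that is such a combination if there is one, and
  any of the degrees otherwise.  Let $g'$ be any other degree.  Then
  \eqref{eq:hyp} holds, and Example~\ref{e:pair} provides a disconnected
  $\Hilb_S^h$ with $|h| < \infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
  If $\Delta$ has at most one nonzero element, then
  Theorem~\ref{t:main}(a) applies.  Otherwise, choose distinct nonzero
  $g, g' \in \Delta$ and apply Theorem~\ref{t:main}(b) to the ring with
  six variables of each of these degrees.  The last assertion is the
  case $\Delta = A$.
\end{proof}

\begin{thebibliography}{Har66}

\bibitem[Cid26]{CidRuiz}
Y.~Cid-Ruiz, \emph{Disconnected multigraded Hilbert schemes on
$\PP^2 \times \PP^1$}, preprint (2026), arXiv:2608.07704.

\bibitem[CN09]{CN}
A.~Corso and U.~Nagel, \emph{Monomial and toric ideals associated to
Ferrers graphs}, Trans. Amer. Math. Soc. \textbf{361} (2009),
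1371--1395.

\bibitem[Eis95]{Eisenbud}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic
geometry}, Graduate Texts in Mathematics, vol.~150, Springer, New York,
1995.

\bibitem[Fog68]{Fogarty}
J.~Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J.
Math. \textbf{90} (1968), 511--521.

\bibitem[HS04]{HS}
M.~Haiman and B.~Sturmfels, \emph{Multigraded Hilbert schemes}, J.
Algebraic Geom. \textbf{13} (2004), 725--769.

\bibitem[Har66]{Hartshorne}
R.~Hartshorne, \emph{Connectedness of the Hilbert scheme}, Publ. Math.
Inst. Hautes \'Etudes Sci. \textbf{29} (1966), 5--48.

\bibitem[Hor69]{Horrocks}
G.~Horrocks, \emph{Fixed point schemes of additive group actions},
Topology \textbf{8} (1969), 233--242.

\bibitem[Mac27]{Macaulay}
F.~S. Macaulay, \emph{Some properties of enumeration in the theory of
modular systems}, Proc. London Math. Soc. (2) \textbf{26} (1927),
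531--555.

\bibitem[MS10]{MS}
D.~Maclagan and G.~G. Smith, \emph{Smooth and irreducible multigraded
Hilbert schemes}, Adv. Math. \textbf{223} (2010), 1608--1631.

\bibitem[Par96]{Pardue}
K.~Pardue, \emph{Deformation classes of graded modules and maximal Betti
numbers}, Illinois J. Math. \textbf{40} (1996), 564--585.

\bibitem[PS05]{PS}
I.~Peeva and M.~Stillman, \emph{Connectedness of Hilbert schemes}, J.
Algebraic Geom. \textbf{14} (2005), 193--211.

\bibitem[San05]{Santos}
F.~Santos, \emph{Non-connected toric Hilbert schemes}, Math. Ann.
\textbf{332} (2005), 645--665.

\end{thebibliography}

\end{document}
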